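\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\w}{\mathbf{w}}

\begin{document}
\title[Unconditional uniqueness for concave parabolic equations]
{Unconditional uniqueness for parabolic equations with a concave nonlinearity and an arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35A02, 35K58; Secondary 35B51, 35K67, 35C06, 35R06.}
\keywords{Concave nonlinearity; unconditional uniqueness; comparison principle; measure data; Hardy parabolic equation; self-similar solutions.}

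\begin{abstract}
We study nonnegative solutions of $\partial_tu-\Delta u=f(u)\,\sigma$ in $\R^N$, where $f$ is concave and the weight $\sigma$ is any nonnegative function of $(x,t)$ or any time-independent Radon measure. For $f(u)=u^q$, $0<q<1$, we prove that a nonzero initial measure admits at most one solution, with no growth or boundedness assumption, and that $u^{1-q}$ obeys a sharp contraction estimate. Loayza and Majdoub recently obtained uniqueness for $\sigma=|x|^{-\gamma}$, $0<\gamma<\min\{2,N\}$, in the class $C_0(\R^N)$. For general concave $f$, we show that uniqueness holds for all weights if and only if $\int_0^1ds/f(s)<\infty$ and $\limsup_{s\to\infty}sf'(s)/f(s)<1$. For $|x|^{-\gamma}u^q$, nontrivial solutions exist exactly when $\gamma<N-q(N-2)_+$, a range which contains $\gamma=2$ if $N\ge3$. Finally, uniqueness fails if solutions may change sign. The main tool is a convex function of two solutions which is subcaloric whatever the weight.
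\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

This paper deals with nonnegative solutions of
\begin{equation}\label{eq:main}
\begin{cases}
\partial_tu-\Delta u=f(u)\,\sigma&\text{in }Q:=\R^N\times(0,T),\\
u(0)=u_0&\text{in }\R^N,
\end{cases}
\end{equation}
where $N\ge1$ and $0<T\le\infty$. The function $f$ is continuous and concave on $[0,\infty)$, with $f(0)=0$ and $f>0$ on $(0,\infty)$. Thus $f$ is nondecreasing and $f(s)/s$ is nonincreasing. We write $f'$ for the right derivative and set $f(\infty)=\sup f$. The model case is $f(s)=s^q$ with $0<q<1$, and we always put
\[
p:=1-q.
\]

By a \emph{weight} we mean a measure on $Q$ of the form
\begin{equation}\label{eq:weight}
d\sigma=a(x,t)\,dm(x)\,dt,
\end{equation}
where $a:Q\to[0,\infty)$ is a Borel function and $m$ is a nonnegative Radon measure on $\R^N$. No integrability is asked of $a$. When $m$ is the Lebesgue measure we speak of a \emph{function weight} and identify $\sigma$ with $a$.

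Let $G_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ and $S(t)u_0=G_t*u_0$. A \emph{datum} is a nonnegative Radon measure $u_0$ on $\R^N$ such that $S(t)u_0$ is finite in $Q$. For a weight $\mu$ and a Borel function $u:Q\to[0,\infty]$, set
\[
\G\mu(x,t)=\int_{\R^N\times(0,t)}G_{t-s}(x-y)\,d\mu(y,s),\qquad
\T_{u_0}u=S(t)u_0+\G\big(f(u)\sigma\big).
\]
A function is \emph{essentially finite} if it is finite outside a set which is null both for $\sigma$ and for the Lebesgue measure.

\begin{definition}\label{def:sol}
A Borel function $u:Q\to[0,\infty]$ is a \emph{subsolution} with datum $u_0$ if $u\le\T_{u_0}u$ in $Q$ and $\T_{u_0}u$ is essentially finite. It is a \emph{supersolution} if $u\ge\T_{u_0}u$ in $Q$ and $u$ is essentially finite, and a \emph{solution} if it is both. It is \emph{positive} if $u>0$ $\sigma$-a.e.
\end{definition}

Every supersolution with a nonzero datum is positive. For function weights, every nonnegative distributional solution of the equation is a solution in this sense for some datum (Lemma~\ref{lem:distr}). So the definition hides no growth condition.

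\subsection*{Background}
For $\partial_tu-\Delta u=u^q$, Aguirre and Escobedo \cite{AE} proved uniqueness for nontrivial nonnegative data in weighted spaces and found all solutions with zero datum. Bounded domains were treated in \cite{FW,CDE}.

For the stationary equation $-\Delta u=u^q\sigma$ in $\R^N$, Brezis and Kamin \cite{BK} settled the case of bounded solutions. Verbitsky \cite{V} proved uniqueness for arbitrary measures $\sigma$ when the Green function is quasi-metric, possibly after a modification. The heat kernel in space-time is not of this type. Sharp lower bounds for solutions, on the other hand, are known for very general kernels \cite{GV}. A stochastic counterpart of \eqref{eq:main} arises in the theory of Epstein--Zin utility, where uniqueness of suitably positive solutions has been shown for certain classes of coefficients \cite{HHJ,Tai}.

\subsection*{The uniqueness problem}
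For the reaction term $|x|^{-\gamma}u^q$ and $0\le u_0\in C_0(\R^N)$, $u_0\not\equiv0$, Loayza and Majdoub \cite{LM1} obtained uniqueness in $C([0,\infty);C_0(\R^N))$ for small $\gamma>0$. Ioku and Nitta \cite{IN} reached $\gamma<\min\{2,N(1-q)\}$, also for the localized weights $\mathbf 1_{B_L}|x|^{-\gamma}$; see the account in \cite[Remark~1.1]{LM2}.

The closest work to ours is \cite{LM2}, where Loayza and Majdoub cover $0<\gamma<\min\{2,N\}$. They compare a \emph{bounded} subsolution $u$ with a supersolution $v$ lying above a multiple of an explicit profile. These two hypotheses are used to show that $u/v$ is bounded, after which concavity gives $u\le v$. In \cite[Section~7]{LM2} they leave open the cases of unbounded data, localized weights, $\gamma=2$, and sign-changing solutions.

We need no bound on $u/v$. Define
\begin{equation}\label{eq:F}
F(s,r):=(s^p-r^p)_+^{1/p},\qquad s,r\ge0.
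\end{equation}
This function is convex and homogeneous of degree one, and it is constant along pairs of solutions of $y'=y^q$. Formally, if $u$ and $v$ are positive solutions for $f(s)=s^q$, then
\[
(\partial_t-\Delta)F(u,v)\le\big(F_1(u,v)\,u^q+F_2(u,v)\,v^q\big)\,\sigma=0,
\]
where subscripts denote partial derivatives. The weight has disappeared. Moreover $F(u,v)\le u$, which controls $F(u,v)$ at infinity and at the singularities of $\sigma$.

\subsection*{Main results}
For two data we define the measure
$F(u_0,v_0):=F\big(\frac{du_0}{d\lambda},\frac{dv_0}{d\lambda}\big)\lambda$, with $\lambda=u_0+v_0$, as in \cite{GS}. It satisfies $F(u_0,v_0)\le u_0$, and it vanishes if $u_0\le v_0$.

\begin{theorem}\label{thm:comp}
Let $f(s)=s^q$, $0<q<1$, and let $\sigma$ be any weight. If $u$ is a subsolution with datum $u_0$ and $v$ is a positive supersolution with datum $v_0$, then
\begin{equation}\label{eq:stab}
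u^{1-q}\le v^{1-q}+\big[S(t)F(u_0,v_0)\big]^{1-q}\qquad\text{in }Q.
\end{equation}
In particular, $u_0\le v_0$ implies $u\le v$.
\end{theorem}

Equality holds in \eqref{eq:stab} for the positive solutions with $a\equiv1$, $m$ the Lebesgue measure, and constant data $u_0\ge v_0$.

\begin{corollary}\label{cor:uniq}
Let $f(s)=s^q$, $0<q<1$, and let $\sigma$ be any weight.
\begin{enumerate}[label=\rm(\roman*)]
\item Each datum has at most one positive solution. Each nonzero datum has at most one solution.
\item If $\sigma$ is a function weight, two nonnegative distributional solutions with the same nonzero initial trace agree a.e.
\item If $u,v$ are positive solutions whose data are functions, then
\[
\|u^{p}(t)-v^{p}(t)\|_{L^r}\le\|u_0^{p}-v_0^{p}\|_{L^r}\qquad\text{for }0<t<T,\ \ 1/p\le r\le\infty.
\]
\end{enumerate}
\end{corollary}

Next we identify all concave nonlinearities for which such a uniqueness theorem is true.

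\begin{theorem}\label{thm:char}
The following properties of $f$ are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item $\displaystyle\int_0^1\frac{ds}{f(s)}<\infty$ \ and \ $\displaystyle\limsup_{s\to\infty}\frac{sf'(s)}{f(s)}<1$.
\item For every weight, $u\le v$ whenever $u$ is a subsolution with datum $u_0$ and $v$ is a positive supersolution with datum $v_0\ge u_0$.
\item For every function weight which is locally bounded in $Q$, and every $0\le u_0\in C_c^\infty(\R^N)$ with $u_0\not\equiv0$, problem \eqref{eq:main} has at most one solution.
\end{enumerate}
\end{theorem}

The first condition in (i) says that Osgood's uniqueness criterion \emph{fails} at zero. For example, $f(s)=\log(1+\sqrt s)$ satisfies (i), whereas $\log(1+s)$ and $s+\sqrt s$ do not.

For the power nonlinearity, solvability turns out not to depend on the datum.

\begin{theorem}\label{thm:exist}
Let $f(s)=s^q$, $0<q<1$, and $H:=\G\sigma$. Assume that a positive supersolution exists for some datum.
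\begin{enumerate}[label=\rm(\roman*)]
\item There is exactly one positive solution $U$ with zero datum. Every nonzero datum $u_0$ has exactly one solution $u$, and
\begin{equation}\label{eq:bounds}
pH\le U^p\le u^p\le U^p+\big(S(t)u_0\big)^p\qquad\text{in }Q.
\end{equation}
\item If $T=\infty$ and $d\sigma=dm(x)\,dt$ with $m\ne0$, the solutions with zero datum are exactly $0$ and $U(x,(t-\tau)_+)$, $\tau\ge0$, where $U(\cdot,0):=0$.
\end{enumerate}
\end{theorem}

For power weights we obtain the full range of exponents. Put
\[
\gamma_c:=N-q(N-2)_+,\qquad\alpha:=\frac{2-\gamma}{p},\qquad\theta:=\frac\gamma p,\qquad
\rho(x,t):=\int_0^t(|x|^2+s)^{-\gamma/2}\,ds.
\]
Thus $\gamma_c=N$ if $N\le2$, and $\gamma_c=2+p(N-2)>2$ if $N\ge3$.

\begin{theorem}\label{thm:power}
Let $f(s)=s^q$, $0<q<1$, and $\sigma=|x|^{-\gamma}$ with $\gamma\in\R$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\gamma\ge\gamma_c$, there is no solution $u\not\equiv0$, whatever $T$ and the datum.
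\item If $\gamma<\gamma_c$, then Theorem~\ref{thm:exist} applies for every $T\le\infty$. Moreover $U(x,t)=t^{\alpha/2}\Phi(x/\sqrt t)$ and $C^{-1}\rho\le U^p\le C\rho$. The profile $\Phi$ is radial, it is radially nonincreasing if $\gamma\ge0$, and
\begin{equation}\label{eq:tail}
\lim_{|z|\to\infty}|z|^\theta\,\Phi(z)=(1-q)^{1/(1-q)}.
\end{equation}
\item If $0\le\gamma<\min\{2,N\}$, $T=\infty$ and $0\not\equiv u_0\in L^\infty(\R^N)$, then
\[
t^{-\alpha/2}\|u(t)-U(t)\|_\infty\le C(u_0)\,t^{-(2-\gamma)/2}\,\|S(t)u_0\|_\infty^{1-q}\qquad\text{for }t\ge1.
\]
\end{enumerate}
\end{theorem}

Our last result shows that the sign condition on solutions cannot be dropped.

\begin{theorem}\label{thm:sign}
Let $0<q<1$ and $0<\gamma<\min\{2,N\}$, and let $u_0\in C_0(\R^N)$, of any sign, vanish on some ball. Then $\partial_tu-\Delta u=|x|^{-\gamma}|u|^{q-1}u$ has at least two mild solutions in $C([0,\infty);C_0(\R^N))$ with datum $u_0$.
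\end{theorem}

\begin{remark}
~\begin{enumerate}[label=\rm(\alph*)]
\item Theorem~\ref{thm:comp} contains Theorems~1.1 and~1.2 of \cite{LM2}, and removes both the boundedness of $u$ and the lower bound on $v$.
\item The hypothesis of Theorem~\ref{thm:exist} is clearly necessary. It holds if $H$ is bounded on bounded time intervals, since $(\sup_{\R^N\times(0,t]}H)^{1/p}$ is then a positive supersolution. This covers the weights of \cite{IN} for all $0<\gamma<\min\{2,N\}$, and the point source $m=\delta_0$ when $N=1$.
\item For $2\le\gamma<\gamma_c$, the function $U$ is unbounded at $x=0$, with $U^p\asymp\log(1+t/|x|^2)$ if $\gamma=2$. This is why these exponents are not seen in $C_0(\R^N)$. The monotonicity of $\Phi$ and the existence of the limit \eqref{eq:tail} were predicted in \cite[Remark~1.3(e)]{LM2}. Theorem~\ref{thm:power}(iii) gives a rate in \cite[Theorem~1.4(ii)]{LM2}.
\item Several ingredients are classical. The unknown $\int du/f(u)$ is a standard device for sublinear elliptic problems \cite{Spruck,BK}. Lemma~\ref{lem:kato} is a two-variable form of Kato's inequality \cite{Kato}. The first inequality in \eqref{eq:bounds} goes back to \cite{AE,BK,GV}, although we rederive it from \eqref{eq:stab}. The deduction of Theorem~\ref{thm:exist}(ii) from uniqueness follows \cite{AE,LM2}.
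\end{enumerate}
\end{remark}

\subsection*{Organization and notation}
After the preliminaries of Section~\ref{sec:prelim}, we prove the basic inequality in Section~\ref{sec:lemma}. Section~\ref{sec:proofs} gives Theorems~\ref{thm:comp} and~\ref{thm:char} and Corollary~\ref{cor:uniq}. Theorems~\ref{thm:exist}, \ref{thm:power} and~\ref{thm:sign} occupy Sections~\ref{sec:zero}, \ref{sec:power} and~\ref{sec:sign}, and Section~\ref{sec:concl} discusses the limits of the results. We write $L=\partial_t-\Delta$, and $A\asymp B$ if $C^{-1}B\le A\le CB$ for some constant $C$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Heat potentials}
Let $w=S(t)w_0+\G\mu$, where $w_0$ is a datum and $\mu$ is a weight. By Fatou's lemma, $w$ is lower semicontinuous. Weights do not charge time slices, so Tonelli's theorem and the semigroup property give, for $0<s<t<T$,
\begin{equation}\label{eq:semi}
w(t)=S(t-s)w(s)+\G\big(\mathbf 1_{\R^N\times(s,T)}\,\mu\big)(t),\qquad
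S(t-s)w(s)\uparrow w(t)\ \text{ as }s\uparrow t.
\end{equation}
In particular, if $w(x_0,t_0)<\infty$, then $w(s)$ is finite a.e.\ for every $s<t_0$. Note also that $w(x,t)>0$ if and only if $w_0\ne0$ or $\mu(\R^N\times(0,t))>0$.

The next lemma replaces the continuity of $w$. It is the only place where the product structure in \eqref{eq:weight} is needed in the comparison argument.

\begin{lemma}\label{lem:cont}
Let $w$ be as above, let $m$ be a nonnegative Radon measure on $\R^N$, and let $0<t_0<T$. Denote by $\tau_n=\tau_n(r)\in(0,t_0/n]$ the distance from $r$ to the first multiple of $t_0/n$ larger than $r$. Every sequence $n\to\infty$ has a subsequence along which
\[
\int_{\R^N}G_1(z)\,\big|w(y+\sqrt{\tau_n}\,z,\,r+\tau_n)-w(y,r)\big|\,dz\to0
\]
for $m\otimes dr$-a.e.\ $(y,r)\in\R^N\times(0,t_0)$ such that $w(y,r)<\infty$.
\end{lemma}

\begin{proof}
The map $r\mapsto r+2\tau_n(r)$ reflects each interval of the grid onto the next one. It therefore preserves the Lebesgue measure, and it moves points by at most $2t_0/n$. By density of $C_c(\R^{N+1})$, we have $\psi(y,r+2\tau_n)\to\psi(y,r)$ in $L^1(m\otimes dr)$ for every $\psi$ in this space. Apply this to $\psi=\mathbf 1_{B_k\times(0,t_0)}\arctan w$, $k\ge1$. Along a diagonal subsequence, $w(y,r+2\tau_n)\to w(y,r)$ a.e.

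Fix such a point with $c:=w(y,r)<\infty$, and put $w_n(z)=w(y+\sqrt{\tau_n}z,r+\tau_n)$. By \eqref{eq:semi},
\[
\int G_1w_n\,dz=[S(\tau_n)w(r+\tau_n)](y)\le w(y,r+2\tau_n)\to c.
\]
Lower semicontinuity and dominated convergence give $\int G_1(c-w_n)_+\,dz\to0$. We conclude from the identity $|w_n-c|=w_n-c+2(c-w_n)_+$.
\end{proof}

\subsection{Distributional solutions}
We use Widder's theorem \cite{Widder,Aronson}: every nonnegative solution of the heat equation in $Q$ equals $S(t)u_0$ for a unique datum $u_0$.

\begin{lemma}\label{lem:distr}
Let $a$ be a function weight. Suppose that $u\ge0$, that $u$ and $af(u)$ belong to $L^1_{\rm loc}(Q)$, and that $Lu=af(u)$ in $\mathcal D'(Q)$. Then $u$ agrees a.e.\ with a solution for some datum $u_0$. This representative has the initial trace $u_0$, that is, $u(t)\to u_0$ vaguely as $t\downarrow0$.
\end{lemma}

\begin{proof}
Put $\mu=af(u)$. For a compact set $E\subset Q$, the function $w=u-\G(\mathbf 1_E\mu)$ satisfies $Lw\ge0$ and $w\ge-\G(\mathbf 1_E\mu)$. This lower bound vanishes for small $t$ and tends to zero uniformly as $|x|\to\infty$. The minimum principle, applied to mollifications of $w$, gives $w\ge0$. Hence $\G\mu\le u$ a.e.

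Now $u-\G\mu$ is a nonnegative solution of the heat equation, so $u=S(t)u_0+\G\mu$ a.e. The right-hand side is the required representative. Choosing a point where $\G\mu(x_0,t_0)<\infty$, we have $[S(t_0-t)\G\mu(t)](x_0)\to0$ as $t\downarrow0$. Thus $\G\mu(t)\to0$ in $L^1_{\rm loc}(\R^N)$.
\end{proof}

\subsection{The function $F$ and the flow of $f$}
For $r>0$ we have $F(s,r)=rg(s/r)$, where $g(\xi)=(\xi^p-1)_+^{1/p}$. The derivative $g'(\xi)=(1-\xi^{-p})_+^{q/p}$ is continuous and nondecreasing, takes values in $[0,1]$, and vanishes for $\xi\le1$. Hence $F$ is convex on $[0,\infty)^2$ and of class $C^1$ for $r>0$. Since $g-\xi g'=-\xi^qg'$,
\begin{equation}\label{eq:DF}
F_1(s,r)=g'(\xi),\qquad F_2(s,r)=-\xi^qg'(\xi),\qquad \xi=s/r.
\end{equation}
By Jensen's inequality and homogeneity,
\begin{equation}\label{eq:jensen}
F\big(S(t)u_0,S(t)v_0\big)\le S(t)F(u_0,v_0).
\end{equation}

For general $f$, let $\Lambda(s)=\int_1^sdr/f(r)$ and $\phi_c(s)=\Lambda^{-1}(\Lambda(s)+c)$ for $s>0$ and $c\ge0$. This is the flow of $y'=f(y)$, which is global because $\Lambda(\infty)=\infty$. We have
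\begin{equation}\label{eq:flow}
\phi_c'(s)=\frac{f(\phi_c(s))}{f(s)}=\exp\int_0^cf'(\phi_b(s))\,db,
\end{equation}
so $\phi_c$ is increasing, concave and $C^1$ on $(0,\infty)$. Extend it continuously to $s=0$. For $c>0$, we have $\phi_c(0)>0$ if and only if $\int_0^1ds/f(s)<\infty$.

\section{A comparison lemma}\label{sec:lemma}

Call $\Psi:[0,\infty)^2\to[0,\infty)$ \emph{admissible} if it is continuous and convex, and if on $\{r>0\}$ it is $C^1$ with $0\le\Psi_1\le1$ and $\Psi_2\le0$. The function $F$ is admissible. We first prove a chain rule inequality by discretizing time, which avoids any integration by parts.

\begin{lemma}\label{lem:kato}
Let $\Psi$ be admissible, and let $\mu,\nu$ be weights of the form \eqref{eq:weight} with the same $m$. Let $u=S(t)u_0+\G\mu$ and $v=S(t)v_0+\G\nu$ be finite $(\mu+\nu)$-a.e., with $v_0\neq0$. Assume that
\begin{equation}\label{eq:init}
\Psi\big(S(t)u_0,S(t)v_0\big)\le S(t)z_0\qquad\text{in }Q
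\end{equation}
for some datum $z_0$. Then, at every point where $u$ and $v$ are finite,
\begin{equation}\label{eq:kato}
\Psi(u,v)+\G\big(|\Psi_2(u,v)|\,\nu\big)\le S(t)z_0+\G\big(\Psi_1(u,v)\,\mu\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix such a point $(x_0,t_0)$. Write $\w=(u,v)$, $\w(0)=(u_0,v_0)$, and $K(y,r)=G_{t_0-r}(x_0-y)$. All space-time integrals below are over $\R^N\times(0,t_0)$. Note that $v>0$ in $Q$ and $\int K\,d\mu<\infty$.

\emph{One time step.}
Let $\delta=t_0/n$ and $s_j=j\delta$, and let $\mu_j,\nu_j$ be the restrictions of $\mu,\nu$ to $\R^N\times(s_{j-1},s_j)$. By \eqref{eq:semi},
\[
\w(s_j)=S(\delta)\w(s_{j-1})+(\G\mu_j,\G\nu_j)(s_j),\qquad 1\le j\le n.
\]
This vector is finite a.e.\ for $j<n$, and at $x_0$ for $j=n$. Where it is finite, the tangent plane inequality for $\Psi$ at $\w(s_j)$ gives
\begin{equation}\label{eq:step}
\Big[\Psi(\w)+|\Psi_2(\w)|\,\G\nu_j\Big](s_j)\le\Psi\big(S(\delta)\w(s_{j-1})\big)+\Big[\Psi_1(\w)\,\G\mu_j\Big](s_j).
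\end{equation}
The first term on the right is at most $S(\delta)\Psi(\w(s_{j-1}))$ for $j\ge2$, by Jensen's inequality. For $j=1$ it is at most $S(\delta)z_0$, by \eqref{eq:init}.

\emph{Summation.}
Let $\tau_n$ be as in Lemma~\ref{lem:cont}. For $r<s_{n-1}$ define
\begin{align*}
A_n(y,r)&=\int G_1(z)\,\big[K\,\Psi_1(\w)\big](y+\sqrt{\tau_n}z,r+\tau_n)\,dz,\\
B_n(y,r)&=\int G_1(z)\,\big[K\,|\Psi_2(\w)|\big](y+\sqrt{\tau_n}z,r+\tau_n)\,dz,
\end{align*}
and set $A_n=K$ and $B_n=0$ for $r\ge s_{n-1}$. The semigroup property gives $0\le A_n\le K$. Put $Z_0=[S(t_0)z_0](x_0)$ and $Z_j=[S(t_0-s_j)\Psi(\w(s_j))](x_0)$ for $j\ge1$. Apply $S(t_0-s_j)$ to \eqref{eq:step}, evaluate at $x_0$, and use Tonelli's theorem. We obtain
\[
Z_j+\int B_n\,d\nu_j\le Z_{j-1}+\int A_n\,d\mu_j,\qquad1\le j\le n,
\]
where for $j=n$ we only used $\Psi_1\le1$. By induction all these terms are finite. Summing over $j$,
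\begin{equation}\label{eq:sum}
\Psi(\w(x_0,t_0))+\int B_n\,d\nu\le Z_0+\int A_n\,d\mu.
\end{equation}

\emph{Passage to the limit.}
Apply Lemma~\ref{lem:cont} to $u$ and then to $v$. Along a subsequence, for $(\mu+\nu)$-a.e.\ $(y,r)$,
\[
\w(y+\sqrt{\tau_n}z,r+\tau_n)\to\w(y,r)\qquad\text{in measure with respect to }G_1(z)\,dz.
\]
The gradient of $\Psi$ is continuous at $\w(y,r)$, and $K$ is continuous and bounded for times near $r$. Hence $A_n\to K\Psi_1(\w)$ and $\liminf B_n\ge K|\Psi_2(\w)|$ at $(y,r)$. Dominated convergence on the right of \eqref{eq:sum} and Fatou's lemma on the left give \eqref{eq:kato}.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $u$ be a subsolution with datum $u_0$ and $v$ a positive supersolution with datum $v_0$. Put $\tilde u=\T_{u_0}u$ and $\tilde v=\T_{v_0}v$. Let $\Psi$ be admissible, let \eqref{eq:init} hold, and assume that
\begin{equation}\label{eq:cancel}
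\Psi_1(s,r)f(s)+\Psi_2(s,r)f(r)\le0\qquad\text{for }s\ge0,\ r>0.
\end{equation}
Then $\Psi(\tilde u,\tilde v)\le S(t)z_0$ at every point where $\tilde u$ and $\tilde v$ are finite.
\end{lemma}

\begin{proof}
We have $u\le\tilde u$ and $\tilde v\le v$, and all four functions are essentially finite. Moreover $\tilde v>0$ $\sigma$-a.e. Indeed, $\{\tilde v=0\}$ is contained in a strip which is null for $f(v)\sigma$, and this measure has the same null sets as $\sigma$.

For $\eta>0$, apply Lemma~\ref{lem:kato} to $\tilde u$ and $\tilde v+\eta$, with $\mu=f(u)\sigma$ and $\nu=f(v)\sigma$. Condition \eqref{eq:init} holds for $v_0+\eta$ because $\Psi_2\le0$. At the points under consideration we get
\[
\Psi(\tilde u,\tilde v+\eta)\le S(t)z_0+\G\big((I_\eta)_+\,\sigma\big),\qquad
I_\eta:=\Psi_1(\tilde u,\tilde v+\eta)f(u)+\Psi_2(\tilde u,\tilde v+\eta)f(v).
\]
We have $(I_\eta)_+\le f(u)$. By the signs of $\Psi_1,\Psi_2$ and by \eqref{eq:cancel},
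\[
\lim_{\eta\downarrow0}I_\eta\le\Psi_1(\tilde u,\tilde v)f(\tilde u)+\Psi_2(\tilde u,\tilde v)f(\tilde v)\le0\qquad\sigma\text{-a.e.}
\]
Since $\G(f(u)\sigma)$ is finite at the given point, dominated convergence finishes the proof.
\end{proof}

\section{Proofs of the comparison results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Take $\Psi=F$ and $z_0=F(u_0,v_0)$ in Lemma~\ref{lem:comp}. Condition \eqref{eq:init} is \eqref{eq:jensen}, and \eqref{eq:cancel} holds with equality by \eqref{eq:DF}. Thus
\begin{equation}\label{eq:strong}
(\T_{u_0}u)^p\le(\T_{v_0}v)^p+(S(t)z_0)^p
\end{equation}
wherever $\tilde u$ and $\tilde v$ are finite. In particular, $\tilde u\le2^{1/p}(\tilde v+S(t)z_0)$ a.e.\ on every time slice. By the second part of \eqref{eq:semi}, this linear inequality holds everywhere. So $\tilde u$ is finite wherever $\tilde v$ is, and \eqref{eq:strong} holds in all of $Q$. It implies \eqref{eq:stab}.
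\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniq}]
For (i), apply Theorem~\ref{thm:comp} in both directions. Part (ii) then follows from Lemma~\ref{lem:distr}. For (iii), \eqref{eq:stab} gives $|u^p-v^p|^{1/p}\le S(t)|u_0^p-v_0^p|^{1/p}$ a.e.\ on every time slice, and $S(t)$ is a contraction in $L^{rp}$.
\end{proof}

In the rest of the paper we use monotone iteration in the following form. If $\underline u\le\T_{u_0}\underline u$, and $\overline v\ge\underline u$ is a supersolution with datum $u_0$, then $\T_{u_0}^k\underline u$ increases to a solution lying between $\underline u$ and $\overline v$.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
\emph{Proof that (i) implies (ii).}
Fix $c>0$ and let $d=\phi_c(0)>0$. The function $f(s)-sf'(s)$ is nondecreasing. It is positive for $s>0$, for otherwise $f$ would be linear near $0$. So $sf'(s)/f(s)$ stays away from $1$ on compact subsets of $(0,\infty)$. By the second condition in (i), there is $q\in(0,1)$ with $sf'(s)\le qf(s)$ for $s\ge d$. Therefore
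\begin{equation}\label{eq:subhom}
f(\xi s)\le\xi^qf(s)\qquad\text{for }s\ge d,\ \xi\ge1.
\end{equation}

With this $q$, let $\Psi(s,r)=F(s,\phi_c(r))$. It is admissible, because $\phi_c$ is concave and increasing, while $F$ is convex and nonincreasing in its second variable. Writing $\xi=s/\phi_c(r)$, we get from \eqref{eq:DF}, \eqref{eq:flow} and \eqref{eq:subhom} that
\[
\Psi_1f(s)+\Psi_2f(r)=g'(\xi)\big[f(s)-\xi^qf(\phi_c(r))\big]\le0.
\]
Since $u_0\le v_0$, condition \eqref{eq:init} holds with $z_0=0$. Lemma~\ref{lem:comp} gives $\tilde u\le\phi_c(\tilde v)$ wherever $\tilde u$ and $\tilde v$ are finite. Letting $c\downarrow0$, we get $\tilde u\le\tilde v$ at these points, and then everywhere by \eqref{eq:semi}.

Clearly (ii) implies (iii). To finish, we fix $0\le u_0\in C_c^\infty(\R^N)$ and put $h=S(t)u_0$. Assuming that one of the conditions in (i) fails, we construct a weight for which $u_0$ has two solutions.

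\emph{The case $\int_0^1ds/f(s)=\infty$.}
After a translation, $u_0=0$ on $B_2$. Let $v=h+t$ and $a=1/f(v)$. Then $a$ is continuous in $Q$ and $v$ is a solution. Put $\overline v=\phi_1(v)$. By concavity and \eqref{eq:flow}, $L\overline v\ge\phi_1'(v)=af(\overline v)$ in distributions. Also $\overline v$ is continuous up to $t=0$, bounded for bounded $t$, and $\overline v(0)\ge u_0$. By Duhamel's formula it is a supersolution with datum $u_0$.

Let $\varphi=(1-|x|^2)_+^3$, which satisfies $-\Delta\varphi\le\lambda\varphi$ for some $\lambda>0$. Put $\kappa=(1+\lambda)/f(1)$ and $y(t)=\phi_{1-\kappa t}(t)$ for small $t>0$. Then $y(0+)=0$ and $y'=f(y)\big(1/f(t)-\kappa\big)$. Choose $t_1<\min\{1,T\}$ so small that, for $t\le t_1$, we have $\kappa t\le1/2$, $y\le1$, and $h\le t^2$ on $B_1$.

Recall that $s\le f(s)/f(1)$ for $s\le1$, and that $f(t+t^2)\le(1+t)f(t)$. In $B_1\times(0,t_1)$ we obtain
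\[
L(y\varphi)\le\varphi\,(y'+\lambda y)\le\varphi f(y)\Big(\frac1{f(t)}-\frac1{f(1)}\Big)
\le\varphi f(y)\,\frac{1-t}{f(t)}\le\frac{\varphi f(y)}{f(t+t^2)}\le af(y\varphi).
\]
Hence $\underline u:=\mathbf 1_{\{t<t_1\}}\,y\varphi$ satisfies $\underline u\le\T_{u_0}\underline u$. Moreover $\underline u\le\phi_1(t)\le\overline v$, so there is a solution $u\ge\underline u$. For small $t$,
\[
u(0,t)\ge\phi_{1/2}(t)\ge t+\tfrac12f(t)>t+t^2\ge v(0,t).
\]
Thus $u\ne v$.

\emph{The case $\limsup_{s\to\infty}sf'(s)/f(s)=1$.}
Let $t_1<T/2$ and $0<t_{n+1}\le t_n/4$; these numbers are chosen below. Define
\[
P_n=B_{\sqrt{t_n}}\times(t_n,2t_n),\qquad b_n=2^{-n}t_n^{-N/2},\qquad
\mu_n=\frac{b_n}{t_n}\mathbf 1_{P_n},\qquad w_n=\G\mu_n.
\]
The mass of $\mu_n$ is $|B_1|2^{-n}$. On $P_n$ we have $w_k=0$ for $k<n$ and $w_n\le b_n$. For $k>n$, the Gaussian kernel between $P_k$ and $P_n$ is comparable to $t_n^{-N/2}$. So there is $C=C(N)\ge1$ such that
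\begin{equation}\label{eq:Pn}
\frac{b_n}{C}\le\sum_{k>n}w_k\le\sum_{k\ge1}w_k\le Cb_n\qquad\text{on }P_n.
\end{equation}
Put $\varepsilon_n=2^{-n-4}C^{-2}$ and $s_n=4Cb_n$. By our assumption on $f$, we can choose $t_n$ inductively so that
\[
\|u_0\|_\infty\le2^{-n-2}\,\frac{b_n}{C}\qquad\text{and}\qquad f(s_n)-s_nf'(s_n)\le\frac{\varepsilon_n}{4C^2}f(s_n).
\]
Since $f$ lies below its tangent at $s_n$, the second condition gives
\begin{equation}\label{eq:linear}
\frac{f(s_n)}{s_n}\le\frac{f(s)}s\le(1+\varepsilon_n)\frac{f(s_n)}{s_n}\qquad\text{for }\ \frac{b_n}C=\frac{s_n}{4C^2}\le s\le s_n.
\end{equation}

With $c_k=2-2^{-k}$, define the finite functions
\[
v=h+\sum_kw_k,\qquad\underline u=h+\sum_kc_kw_k,\qquad\overline v=h+2\sum_kw_k,\qquad a=\frac1{f(v)}\sum_k\mu_k.
\]
Then $a$ is locally bounded in $Q$, $v$ is a solution, and $v<\underline u\le\overline v\le2v$. Since $f(\overline v)\le2f(v)$, the function $\overline v$ is a supersolution.

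On $P_n$, \eqref{eq:Pn} gives $b_n/C\le v\le2Cb_n$. Hence $v$ and $\underline u$ take values in the interval in \eqref{eq:linear}, and
\[
\underline u-c_nv\ge-\|u_0\|_\infty+2^{-n-1}\sum_{k>n}w_k\ge2^{-n-2}\frac{b_n}C\ge\varepsilon_nc_nv.
\]
By \eqref{eq:linear},
\[
f(\underline u)\ge(1+\varepsilon_n)\,c_nv\,\frac{f(s_n)}{s_n}\ge c_nf(v)\qquad\text{on }P_n.
\]
Therefore $af(\underline u)\ge\sum_nc_n\mu_n$, and so $\T_{u_0}\underline u\ge\underline u$. Monotone iteration yields a solution $u\ge\underline u>v$.
\end{proof}

\section{Existence and solutions emanating from zero}\label{sec:zero}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $V$ be any positive supersolution. It is also a supersolution with zero datum.

\emph{Nonzero data.}
Let $u_0\ne0$ and $h=S(t)u_0$. Define $u_1=h$ and $u_{k+1}=\T_{u_0}(\min\{u_k,kV\})$. This sequence is nondecreasing, and $u_{k+1}\le h+k^qV$ is essentially finite. So $\min\{u_k,kV\}$ is a subsolution, and \eqref{eq:strong} gives $u_{k+1}^p\le V^p+h^p$.

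The limit $u=\lim u_k$ is therefore essentially finite. Since $V$ is positive, $\min\{u_k,kV\}\uparrow u$ $\sigma$-a.e., and $u$ is a solution by monotone convergence. It is unique by Corollary~\ref{cor:uniq}.

\emph{The lower bound.}
Let $u^\lambda$ be the solution with constant datum $\lambda>0$. Then $u^\lambda\ge\lambda$, and hence $u^\lambda\ge\lambda+\lambda^qH$. By Theorem~\ref{thm:comp},
\[
V^p\ge(u^\lambda)^p-\lambda^p\ge\lambda^p\big[(1+\lambda^{-p}H)^p-1\big].
\]
Letting $\lambda\to\infty$, we find that
\begin{equation}\label{eq:lower}
V^p\ge pH\qquad\text{in }Q,\ \text{for every positive supersolution }V.
\end{equation}

\emph{Construction of $U$.}
By comparison, $u^\lambda$ decreases to a limit $u^0$ as $\lambda\downarrow0$. By \eqref{eq:lower}, $(u^0)^p\ge pH$, and $H>0$ $\sigma$-a.e. Dominated convergence gives $u^0=\T_0u^0$ wherever $u^1$ is finite. Thus $U:=\T_0u^0$ is a positive solution with zero datum, and it is the only one by Corollary~\ref{cor:uniq}. The inequalities \eqref{eq:bounds} follow from \eqref{eq:lower} and Theorem~\ref{thm:comp}, because $F(u_0,0)=u_0$.

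\emph{Proof of (ii).}
The delayed copies of $U$ are solutions, since $\sigma$ is invariant under time translations. Conversely, let $u\not\equiv0$ be a solution with zero datum, and let $\tau$ be the largest number such that $u^q\sigma$ vanishes on $\R^N\times(0,\tau)$. Then $u=0$ for $t\le\tau$ and $u>0$ for $t>\tau$. So $u(\cdot,\cdot+\tau)$ is a positive solution with zero datum, and it equals $U$.
\end{proof}

\section{Power weights: bounds and large-time behavior}\label{sec:power}

We use the following elementary fact. Let $\Gamma\ge0$ be integrable, with $\Gamma(z)\le Ce^{-|z|^2/8}$ for $|z|\ge1$, and let $b\ge0$ be locally integrable. Then, for $\kappa\in\R$ and $0\le\ell<\infty$,
\begin{equation}\label{eq:conv}
\lim_{|y|\to\infty}|y|^\kappa b(y)=\ell\quad\Longrightarrow\quad\lim_{|x|\to\infty}|x|^\kappa(\Gamma*b)(x)=\ell\,\|\Gamma\|_{L^1}.
\end{equation}
To see this, split the convolution at $|x-y|=|x|^{1/2}$.

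If $\gamma<N$, then $S(1)|\cdot|^{-\gamma}$ is continuous and positive, and by \eqref{eq:conv} it behaves like $|x|^{-\gamma}$ at infinity. By scaling, $S(s)|\cdot|^{-\gamma}\asymp(|x|^2+s)^{-\gamma/2}$, and hence
\begin{equation}\label{eq:Hrho}
H\asymp\rho.
\end{equation}
Put $\beta=(\gamma-2)/p$, so that $\gamma+q\beta=2+\beta$. For $|x|\le1$, the function $\rho(x,1)^{1/p}$ is comparable to $1$ if $\gamma<2$, to $\log^{1/p}(2/|x|)$ if $\gamma=2$, and to $|x|^{-\beta}$ if $\gamma>2$. It behaves like $|x|^{-\theta}$ at infinity.

\begin{proof}[Proof of Theorem~\ref{thm:power}]
\emph{Proof of (i).}
Let $u\not\equiv0$ be a solution. For some $\tau<T$, the function $u(\cdot,\cdot+\tau)$ is a positive supersolution, so $u(t+\tau)^p\ge pH(t)$ by \eqref{eq:lower}. If $\gamma\ge N$, then $H\equiv\infty$, a contradiction.

If $\gamma_c\le\gamma<N$, then $N\ge3$ and $\beta\ge N-2$. By \eqref{eq:Hrho}, $|x|^{-\gamma}u^q(x,t+\tau)\ge c|x|^{-2-\beta}$ for $|x|\le\sqrt t$. This is not integrable near the origin, so $u=\infty$ after time $\tau$, again a contradiction.

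\emph{A supersolution for $\gamma<\gamma_c$.}
We claim that
\begin{equation}\label{eq:claim}
\G\big(|x|^{-\gamma}\rho^{q/p}\big)\le C\rho^{1/p}\qquad\text{in }\R^N\times(0,\infty).
\end{equation}
Both sides are parabolically homogeneous of degree $\alpha$, so we may take $t=1$. Since $\rho$ increases with $t$, the left side is at most $\Gamma*b$, where
\[
\Gamma=\int_0^1G_s\,ds,\qquad b(y)=|y|^{-\gamma}\rho(y,1)^{q/p}.
\]
The condition $\gamma<\gamma_c$ makes $b$ locally integrable, and $|y|^\theta b(y)\to1$ at infinity. By \eqref{eq:conv}, the claim holds for large $|x|$.

For bounded $x$, the function $\rho(x,1)$ is bounded below, and the region $|y|>1$ gives a bounded contribution to $\Gamma*b$. If $\gamma<2$, the region $|y|\le1$ contributes at most $CH(x,1)\le C$. If $\gamma\ge2$, then $N\ge3$ and $\Gamma\le C|x|^{2-N}$. By Newton's formula for radial potentials, this region contributes at most
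\[
C\int_0^1\max\{r,|x|\}^{2-N}\,b(r)\,r^{N-1}\,dr.
\]
Here $b(r)\asymp r^{-2}\log^{q/p}(2/r)$ if $\gamma=2$, and $b(r)\asymp r^{-2-\beta}$ with $0<\beta<N-2$ if $\gamma>2$. In both cases the integral is at most $C\rho(x,1)^{1/p}$. This proves \eqref{eq:claim}.

Consequently $V=C_0\rho^{1/p}$ is a positive supersolution for large $C_0$, and Theorem~\ref{thm:exist} applies. Comparison gives $U\le V$, while \eqref{eq:bounds} and \eqref{eq:Hrho} give $V\le C_1U$.

\emph{The profile.}
The functions $\lambda^{-\alpha}U(\lambda x,\lambda^2t)$, $\lambda>0$, and the rotations of $U$ are positive solutions with zero datum. So they equal $U$, which is therefore self-similar and radial.

From $U\le V\le C_1U$ we get $U\le\T_0^kV\le C_1^{q^k}U$, so $\T_0^kV\to U$. If $\gamma\ge0$, then $V$ and the weight are radially nonincreasing. This property is preserved by $\T_0$, because it is preserved by products and by convolution with $G_t$. Hence $\Phi$ has it too.

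By \eqref{eq:conv}, $|z|^\gamma H(z,1)\to1$. So \eqref{eq:bounds} gives $\liminf|z|^\theta\Phi(z)\ge p^{1/p}$. Let $\ell=\limsup|z|^\theta\Phi(z)$, which is finite, and let $\ell'>\ell$. Since $\alpha+\theta=2/p$, there is $R$ such that $U(y,s)\le\ell's^{1/p}|y|^{-\theta}$ for $|y|\ge R$ and $s\le1$. As $\gamma+q\theta=\theta$, the equation yields
\[
\Phi\le(\ell')^q\,\Gamma_1*\big(\mathbf 1_{\{|y|\ge R\}}|y|^{-\theta}\big)+C\,\Gamma*(\mathbf 1_{B_R}b),\qquad
\Gamma_1=\int_0^1s^{q/p}G_{1-s}\,ds.
\]
We have $\|\Gamma_1\|_{L^1}=p$, so \eqref{eq:conv} gives $\ell\le p(\ell')^q$. Letting $\ell'\downarrow\ell$, we get $\ell^p\le p$. This proves \eqref{eq:tail}.

\emph{Proof of (iii).}
By the concavity of $s\mapsto s^p$ and \eqref{eq:bounds},
\[
0\le u-U\le p^{-1}u^q\,(u^p-U^p)\le p^{-1}u^q\,(S(t)u_0)^p.
\]
Also $\|u(t)\|_\infty\le C(u_0)t^{\alpha/2}$ for $t\ge1$, by \eqref{eq:bounds} and (ii). Since $p\alpha=2-\gamma$, the estimate follows.
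\end{proof}

\section{Sign-changing solutions}\label{sec:sign}

In this section $f(s)=|s|^{q-1}s$ for $s\in\R$, $a=|x|^{-\gamma}$ and $T=\infty$. We use \cite[Lemma~2.4]{LM2}: if $0<\gamma<\min\{2,N\}$ and $k$ is bounded on $\R^N\times(0,t_0)$, then $\G(ak)$ is a continuous function of $t\in[0,t_0]$ with values in the bounded uniformly continuous functions, and it vanishes at $t=0$.

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
Choose a ball $B=B_r(x_0)$ with $u_0=0$ on $\overline B$ and $0\notin\overline B$. We construct a solution which is positive at $(x_0,t)$ for small $t$. Applying the construction to $-u_0$ and changing sign gives a solution which is negative there, and this proves the theorem.

\emph{Approximation from above.}
Let $\psi=e^{-|x|^2}$, and let $V$ be the nonnegative solution with datum $|u_0|+\psi$. By \eqref{eq:bounds} and Theorem~\ref{thm:power}, $V$ is bounded for bounded $t$ and tends to zero as $|x|\to\infty$. For $0\le\varepsilon\le1$, the map
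\[
w\mapsto S(t)(u_0+\varepsilon\psi)+\G(af(w))
\]
is order preserving and sends $\{|w|\le V\}$ into itself. Its iterates starting from $V$ decrease to a fixed point $u^\varepsilon$, which is nondecreasing in $\varepsilon$. By dominated convergence, $u=\lim_{\varepsilon\downarrow0}u^\varepsilon$ is a mild solution with datum $u_0$. By the lemma just quoted and the bound by $V$, all these functions belong to $C([0,\infty);C_0(\R^N))$. By parabolic regularity they are classical solutions for $x\ne0$ and $t>0$.

\emph{A barrier.}
Let $0<a_1\le a\le a_2$ on $B$, and let $V\le M$ for $t\le1$. Fix $c\in(0,1]$ with $c/p<a_1(c/2)^q$, and then $j\ge4/p+2a_2(2/c)^p$. On $B\times[0,1]$ put
\[
y=c\,t^{1/p},\qquad d=r^2-|x-x_0|^2,\qquad k=\Big(\frac{\kappa t}{d^2}\Big)^j,\qquad w=y-k.
\]
We have $\partial_tk=jk/t$ and $\Delta k\le C_jk/d^2$, with $C_j=C_j(N,r)$. Take $\kappa=2C_j(M+1)/j$. We claim that
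\begin{equation}\label{eq:barrier}
Lw<af(w)\qquad\text{at every point of }B\times(0,1]\text{ where }w\ge-M.
\end{equation}
At such a point $k\le M+1$, so $\kappa t/d^2\le M+1$, and therefore $Lk\ge jk/(2t)$. If $k\le y/2$, then $Lw\le y'<a_1(y/2)^q\le af(w)$. If $k>y/2$, then $y'<2k/(pt)$ and $-f(w)\le k^q\le(2/c)^pk/t$. Hence
\[
Lw-af(w)<\frac kt\Big(\frac2p-\frac j2+a_2\Big(\frac2c\Big)^p\Big)\le0.
\]
This proves \eqref{eq:barrier}.

\emph{Conclusion.}
Let $\varepsilon>0$. Since $u^\varepsilon(0)>0$ on $\overline B$ and $w\le y$, we have $u^\varepsilon>w$ in $B\times[0,t_\varepsilon]$ for some $t_\varepsilon>0$. For $t\ge t_\varepsilon$, the barrier tends to $-\infty$ uniformly as $x\to\partial B$. So if $u^\varepsilon>w$ failed somewhere in $B\times(0,1]$, there would be a first contact point, with $x\in B$. At that point $w=u^\varepsilon\ge-M$ and
\[
Lw\ge Lu^\varepsilon=af(w),
\]
contrary to \eqref{eq:barrier}. Letting $\varepsilon\downarrow0$, we obtain $u\ge w$. Since $j>1/p$, we have $w(x_0,t)>0$ for small $t$.
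\end{proof}

\section{Concluding remarks}\label{sec:concl}

Theorem~\ref{thm:comp} does not extend to every Radon measure on $Q$. Let $t_n\downarrow0$ and $\sigma=\sum_ndx\otimes\delta_{t_n}$. Given any $y_1>0$, define $y_n\downarrow0$ by $y_n=y_{n+1}+y_{n+1}^q$. Then $u(x,t)=\sum_{t_n<t}y_n^q$ satisfies $u(x,t_n)=y_n$, so it is a positive solution with zero datum. There is thus a continuum of such solutions. We have not determined the exact class of space-time measures for which uniqueness holds.

The counterexamples in Theorem~\ref{thm:char} use weights which depend on time. The conditions in Theorem~\ref{thm:char}(i) are of course sufficient for time-independent weights, but we do not know whether they are necessary within that smaller class.

Finally, Theorem~\ref{thm:sign} applies to every compactly supported datum in $C_0(\R^N)$, including the nonnegative ones. It remains open to describe the data for which the solution is unique among solutions of arbitrary sign.

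\end{document}
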